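\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2(\bbC)}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\Stwo}{\mathrm{S}^2}
\newcommand{\Sthree}{\mathrm{S}^3}
\newcommand{\Hyp}{\mathrm{H}^3}
\newcommand{\AdS}{\mathrm{AdS}_3}
\newcommand{\dS}{\mathrm{dS}_3}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal surfaces beyond the big cell]{Minimal surfaces in hyperbolic and anti-de~Sitter 3-space beyond the big cell}
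\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the points at which the Iwasawa factorization fails for minimal and constant mean curvature surfaces in $\Hyp$, $\AdS$ and $\dS$. In hyperbolic space every potential with nonzero Hopf differential gives a branched conformal immersion of the whole Riemann surface into $\Sthree=\Hyp\cup\Stwo\cup\Hyp$. The branch points lie on $\Stwo$. Their possible multiplicities are exactly $2l(m+2)\pm1$, where $l\ge1$ and $m$ is the order of the Hopf differential. This proves a conjecture of Bobenko, Heller and Schmitt on trinoids. The continuation also exists for harmonic maps. Hence every stable negative real section of the Deligne--Hitchin moduli space with generic Higgs field comes from a harmonic map which may pass through the ideal boundary.
\end{abstract}

\maketitle

\section*{Introduction}

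In the AdS/CFT correspondence a Wilson loop is evaluated by the regularized area of a minimal surface which ends on it~\cite{Maldacena}. One therefore wants to know how such surfaces meet the ideal boundary. The loop group method~\cite{DPW,DIK,BHS} builds them from a holomorphic potential. Its last step, an Iwasawa factorization, exists only on an open set of loops, the big cell, and a surface can reach infinity only where its frame leaves this set. Bobenko, Heller and Schmitt~\cite{BHS} single out this failure as one of the two main obstacles to the method. They ask where the factorization breaks down and what the surface does there.

The complement of the big cell consists of infinitely many small cells. To our knowledge the geometry has been understood only at the first of them. Babich and Bobenko~\cite{BB} found explicit minimal surfaces in $\Hyp$ which continue through the ideal boundary as Willmore surfaces. Brander, Rossman and Schmitt~\cite{BRS} analyzed the first two small cells for surfaces in Minkowski space. Heller and Heller~\cite{HH} obtained a transversal crossing of the ideal boundary when the factorization degenerates mildly. For the trinoids of~\cite{Kobayashi,BHS} even the domain of the surface was unknown. Numerical experiments led to the conjecture~\cite[remark 4.7]{BHS} that they map the whole punctured sphere to $\Hyp\cup\Stwo\cup\Hyp$, and not to $\Hyp$.

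We treat all cells, all initial values and all potentials with nonzero Hopf differential. The frame always lies in the big cell on a dense open set. Every small cell has an index $k\in\bbZ$. At a point in that cell, where the Hopf differential has order $m$, the local picture is governed by the number
\[
\mu=|(k+1)(m+2)-1|.
\]
In $\Hyp$ only odd $k$ occur. The surface always continues to $\Sthree$ and is asymptotic to $z\mapsto z^\mu$, and the factorization fails along $\mu$ analytic curves which cross at equal angles. In $\dS$ only even $k$ occur, and the factorization fails only at isolated points. In $\AdS$ both cases occur. Every pair $(k,m)$ not excluded by these parities is realized (theorems~\ref{thm:H3} and~\ref{thm:main}).

The trinoid conjecture follows (theorem~\ref{thm:noids}). A second application concerns Simpson's question~\cite{Simpson} whether all real sections of the Deligne--Hitchin moduli space solve the self-duality equations. They do not~\cite{BHR,HH}, and Heller, Schiemanowski and Weiss~\cite{HSW} construct counterexamples from \emph{transgressive} harmonic maps, which cross the ideal boundary. We prove a converse. If the Higgs field is generic, every stable negative real section comes from such a map, with finitely many exceptional points of an explicit form (theorem~\ref{thm:sections}).

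The proofs treat $z$ and $\bar z$ as independent variables. That Birkhoff factors are meromorphic, with poles on the zero set of a tau function, is classical~\cite{Malgrange,SW}, and the expansion along a smooth polar curve is in the spirit of the Painlev\'e test~\cite{WTC}. The main work is at the singular points of this curve, where we use a blow-up argument and a reflection law for the Newton polygons of two tau functions.

Section~\ref{sec:frames} constructs the tau function. Section~\ref{sec:H3} proves the continuation theorem in hyperbolic space. Section~\ref{sec:cells} classifies the small cells for the three real forms, and section~\ref{sec:applications} contains the applications.

\section{Holomorphic frames in two variables}
\label{sec:frames}

\subsection{Real forms and potentials}
We use the matrix models of~\cite[section 1]{BHS}. Put $X^\dagger(\lambda)=\ol{X(\delta/\bar\lambda)}^{\,t}$, and call a loop $F$ in $\SL$ \emph{unitary} if $F^\dagger JF=J$, where
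\[
\begin{array}{l|r|c|l}
\text{space}&\delta&J&\text{evaluation points}\\ \hline
\Hyp\cup\Hyp&-1&1&0<|\lambda_0|\le1,\ \lambda_1=-1/\bar\lambda_0\\
\dS&-1&\diag(1,-1)&0<|\lambda_0|\le1,\ \lambda_1=-1/\bar\lambda_0\\
\AdS&1&\diag(1,-1)&\lambda_0,\lambda_1\in\Sone\text{ distinct}.
\end{array}
\]
Write $j=\det J$. Each space is the quadric $\det X=1$ in a real four-dimensional space of matrices. Its conformal compactification is the projective quadric $\mathcal L=\{[X:t]\mid\det X=t^2\}$, with ideal boundary $t=0$. For hyperbolic space the matrices are Hermitian and $\mathcal L=\Sthree$.

Let $\Sigma$ be a Riemann surface and let $\mathbb A=\{|\lambda_0|\le|\lambda|\le|\lambda_1|\}$. A \emph{potential} is a traceless matrix valued $1$-form $\xi\,dz$, holomorphic on $\Sigma$ and for $0<|\lambda|\le|\lambda_1|$, with $\xi=\lambda^{-1}A(z)+O(1)$ at $\lambda=0$. We call $A$ the \emph{Higgs field}. A \emph{frame} is a solution of $\Phi_z=\Phi\xi$ on the universal cover, with values in $\SL$, holomorphic in $\lambda$ near $\mathbb A$.

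The potential is \emph{conformal} if $A$ is nilpotent and nowhere zero. These are the potentials of~\cite{BHS}. After a local gauge independent of $\lambda$ we then have
\begin{equation}\label{eq:conformal}
A=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad \xi_{21}=b(z)+O(\lambda),
\end{equation}
and $b\,dz^2$ is the Hopf differential up to a constant factor.

Let $\Lambda_+$ be the group of loops which extend holomorphically to the unit disk. An \emph{Iwasawa factorization} is $\Phi=FB$ with $B\in\Lambda_+$ and $F^\dagger JF=\pm J$. The minus sign is needed only in hyperbolic space, where it leads to the second copy of $\Hyp$. Let $\Gamma$ be the set of points at which $\Phi$ has no such factorization. Off $\Gamma$ the surface is
\[
f=F(\lambda_0)F(\lambda_1)^{-1}.
\]
For $(\lambda_0,\lambda_1)=(1,-1)$ it is a harmonic map, denoted by $f^\circ$. For a conformal potential, $f$ is conformal and has constant mean curvature~\cite[theorems 1.1 and 1.5]{BHS}. In $\Hyp$ it is then an immersion, with $H=(1-|\lambda_0|^2)/(1+|\lambda_0|^2)$.

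\begin{remark}\label{rem:r}
Frames given only near a circle $|\lambda|=r\le|\lambda_0|$, as in the $r$-Iwasawa factorization, are covered as well. Locally in $z$, Birkhoff's theorem gives $\Phi=\tilde\Phi B$, with $B$ holomorphic for $|\lambda|\le r$ and $\tilde\Phi$ holomorphic for $r\le|\lambda|<\infty$. Then $\tilde\Phi$ is a frame in our sense with the same surface, and the results of sections~\ref{sec:H3} and~\ref{sec:cells} are local.
\end{remark}

\begin{definition}
A potential is \emph{reducible} if for some open set $O\subset\Sigma$ there is a holomorphic map $u\colon O\times\{|\lambda|\le1\}\to\bbC^2$, not identically zero, with $\det(u,u_z+\xi u)=0$. This says that the line spanned by $\Phi u$ does not depend on $z$.
\end{definition}

\begin{lemma}\label{lem:irr}
A potential is irreducible if it is conformal with $b\not\equiv0$, or if $\det A$ has a zero of odd order.
\end{lemma}

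\begin{proof}
Suppose that $u$ exists. We may assume that it is not divisible by $\lambda$. In the situation~\eqref{eq:conformal}, the coefficient of $\lambda^{-1}$ in $\det(u,u_z+\xi u)$ is $-u_2(z,0)^2$. So $u_2=O(\lambda)$, and the constant coefficient is $b\,u_1(z,0)^2$. Hence $b\equiv0$.

In general, for $\lambda$ near $\Sone$ the line spanned by $u$ is $\Phi(z)^{-1}$ applied to a line independent of $z$. It therefore continues to all $z$. By Levi's extension theorem~\cite{Siu} for Hartogs figures it extends meromorphically to all $z$ and all $|\lambda|<1$. At $\lambda=0$ it is a meromorphic eigenline of $A$. So $\det A$ is locally a square.
\end{proof}

Conformal potentials with $b\equiv0$ give totally umbilic surfaces, and we leave them aside. From now on $\xi$ is irreducible.

\subsection{Birkhoff factorization}
On a coordinate disk put
\[
\Psi(w)=\Phi(\bar w)^\dagger J,\qquad G(z,w)=\Psi(w)\Phi(z).
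\]
The loop $G$ is holomorphic in $(z,w)$, and $G(z,w)^\dagger=G(\bar w,\bar z)$. The surface lives on the diagonal $w=\bar z$.

A \emph{section} at $(z,w)$ is a $\bbC^2$-valued function $\psi$, holomorphic near $\mathbb A$, such that $\psi_+=\Phi(z)^{-1}\psi$ extends holomorphically to $|\lambda|\le1$ and $\psi_-=\Psi(w)\psi$ extends holomorphically to $1\le|\lambda|\le\infty$. Let $\mathcal W$ be the Wiener algebra of $\Sone$, and let $\mathcal W_\pm$ be its subalgebras with only nonnegative, respectively nonpositive, Fourier modes. The operator
\[
T\colon\mathcal W_+^2\oplus\mathcal W_-^2\to\mathcal W^2\oplus\bbC^2,\qquad
T(\psi_+,\psi_-)=\bigl(G\psi_+-\psi_-,\ \Psi(\lambda_1)^{-1}\psi_-(\lambda_1)\bigr)
\]
is Fredholm of index zero, because $\det G$ is constant. Its kernel consists of the sections which vanish at $\lambda_1$. It is invertible exactly when $G=G_-G_+$, with factors holomorphic and invertible outside and inside the unit circle~\cite{CG}. Let $\Delta$ be the set where $T$ is not invertible. By analytic Fredholm theory $\Delta$ is locally the zero set of one holomorphic function, and $T^{-1}$ is meromorphic unless this function vanishes identically.

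Off $\Delta$ let $Y$ be the matrix of sections with $Y(\lambda_1)=1$. Then $\det Y=1$ by Liouville's theorem, and we can take $G_+=Y^{-1}\Phi$ and $G_-=\Psi Y$. On the diagonal, $G^\dagger=G$ gives $G_-=G_+^\dagger c$ with a constant Hermitian matrix $c$ of determinant $j$. Writing $c=\pm\bar c_0^{\,t}Jc_0$ with $c_0\in\SL$ gives an Iwasawa factorization with $B=c_0G_+$. Conversely, the columns of a factor $F$ are sections. Thus $\Gamma$ is the intersection of $\Delta$ with the diagonal, and
\[
Y=F\,F(\lambda_1)^{-1},\qquad f=Y(\lambda_0).
\]

The expression $Y^{-1}Y_z=G_-^{-1}\partial_zG_-=G_+\xi G_+^{-1}-\partial_zG_+\,G_+^{-1}$ is rational in $\lambda$, has at most a simple pole at $0$ and vanishes at $\lambda_1$. With the same argument for $w$ we obtain
\begin{equation}\label{eq:lax}
Y^{-1}Y_z=(\lambda^{-1}-\lambda_1^{-1})\alpha,\qquad Y^{-1}Y_w=(\lambda-\lambda_1)\beta,
\end{equation}
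where $\alpha=G_+(0)AG_+(0)^{-1}$ and $\beta$ do not depend on $\lambda$. Put $\varepsilon=\tr(\alpha\beta)$ and expand $G_+(0)^{-1}G_+=1+\lambda B_1+\cdots$. Since $\partial_wG_+\,G_+^{-1}=(\lambda_1-\lambda)\beta$, we have
\begin{equation}\label{eq:exact}
\varepsilon=-\partial_w\tr(AB_1).
\end{equation}
In particular $\varepsilon$ does not depend on the evaluation points. The compatibility of~\eqref{eq:lax} gives $\alpha_w=-\lambda_1[\alpha,\beta]$, and hence
\begin{equation}\label{eq:pde}
(\lambda_0-\lambda_1)f_{zw}=\lambda_0f_wf^{-1}f_z-\lambda_1f_zf^{-1}f_w,
\qquad f^\circ_{zw}=2\varepsilon f^\circ .
\end{equation}

\subsection{The tau function}

\begin{proposition}\label{prop:tau}
\mbox{}
\begin{enumerate}
\item The set $\Delta$ contains no open piece of a line $z=\mathrm{const}$ or $w=\mathrm{const}$. In particular it is a curve or empty, and $\Gamma$ is nowhere dense.
\item The map $f$ has a pole of order exactly one along every component of $\Delta$.
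\item Near each point of the diagonal, $\Delta$ has a reduced equation $\tau=0$ such that $\tau$ is real on the diagonal and
\begin{equation}\label{eq:tau}
\varepsilon=-(\log\tau)_{zw}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be a holomorphic family of sections. The function
\[
\det(\psi,\psi_z)=\det(\psi_+,\partial_z\psi_++\xi\psi_+)=j\det(\psi_-,\partial_z\psi_-)
\]
is rational in $\lambda$ with at most one pole, a simple one at $0$. So it vanishes identically at every $(z,w)$ where $\psi$ and $\psi_z$ both vanish at $\lambda_1$. The same holds for $\det(\psi,\psi_w)$, whose only possible pole is a simple one at $\infty$.

(1) Suppose that $\Delta$ contains a piece of a line $w=\mathrm{const}$. Where the kernel of $T$ has least dimension on this piece, there is a holomorphic family of nonzero sections vanishing at $\lambda_1$. Then $\det(\psi,\psi_z)=0$, so $\xi$ is reducible, a contradiction. Lines $z=\mathrm{const}$ are excluded by the symmetry of $G$. Since the diagonal is totally real, $\Gamma$ is nowhere dense.

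(2) Let $\tau$ be any reduced equation of $\Delta$. We work near a generic point of a component $C$, where $\tau_z\tau_w\neq0$ by (1). Suppose that $Y$ has a pole of order $s\ge2$ along $C$. Choose a column $\psi$ of $\tau^sY$ which does not vanish identically on $C$. Then $\psi(\lambda_1)=O(\tau^2)$, so $\det(\psi,\psi_z)=\det(\psi,\psi_w)=0$ on $C$. Thus the line spanned by $\psi$ is constant along $C$. As $C$ is a graph over the $z$-axis, $\xi$ is reducible. Hence $s\le1$.

If $f$ had no pole along $C$, then $\alpha$ and $\beta$ would be holomorphic by~\eqref{eq:lax} at $\lambda_0$. Then $Y$, a solution of~\eqref{eq:lax}, would be holomorphic as well. It would factorize $G$ on $C$, which is absurd.

(3) By (2) applied to $f^\circ$, and by~\eqref{eq:pde}, we have $\varepsilon=\tau_z\tau_w/\tau^2+O(1/\tau)$ along $C$. Since $\tau_w\ne0$, equation~\eqref{eq:exact} shows that $\tr(AB_1)-\tau_z/\tau$ is holomorphic there. Hence $\eta=\varepsilon+(\log\tau)_{zw}$ is holomorphic off a discrete set, and so everywhere. The symmetry of $\Delta$ lets us take $\tau$ real. Then $\eta$ is real, and we multiply $\tau$ by $\exp(-\int_0^z\!\int_0^w\eta)$.
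\end{proof}

It follows that $X=\tau f$ is holomorphic, that $\det X=\tau^2$, and that the common zeros of $X$ and $\tau$ are isolated. Away from them, $[X:\tau]$ is a real analytic extension of $f$ with values in $\mathcal L$.

\section{Surfaces in hyperbolic 3-space}
\label{sec:H3}

In this section the Higgs field need not be nilpotent. We identify $\Sthree$ with $(\bbR\times\bbC)\cup\{\infty\}$ by
\[
f=\frac1x\begin{bmatrix}1&\bar y\\ y&x^2+|y|^2\end{bmatrix},\qquad x\in\bbR,\quad y\in\bbC,
\]
so that $\Stwo$ is given by $x=0$. Put $H=(1-|\lambda_0|^2)/(1+|\lambda_0|^2)$. By~\eqref{eq:lax} the pullback of the hyperbolic metric is
\begin{equation}\label{eq:metric}
\frac{dx^2+|dy|^2}{x^2}=\frac{4\varepsilon}{1-H^2}\,|dz|^2+\re(Q\,dz^2),
\end{equation}
where $Q$ is a constant multiple of the holomorphic function $\det A$.

\begin{theorem}\label{thm:H3}
For any frame of an irreducible potential, $f$ extends to a continuous map of the whole domain to $\Sthree$, with $f^{-1}(\Stwo)=\Gamma$. Let $p\in\Gamma$. There are integers $\mu\ge1$, $n\ge0$, a real $c\neq0$ and a coordinate $z$ centered at $p$ such that, after an isometry,
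\begin{equation}\label{eq:normal}
\begin{aligned}
x&=\sqrt{1-H^2}\,\im z^\mu+O(|z|^{\mu+1}),\\
y&=\re z^\mu+iH\im z^\mu+O(|z|^{\mu+1}),\\
\tau&=c\,|z|^{2n}\im z^\mu+O(|z|^{2n+\mu+1}).
\end{aligned}
\end{equation}
Here $x$ and $y$ are real analytic functions of the polar coordinates of $z$. Near $p$ the set $\Gamma$ consists of $\mu$ analytic curves which cross at equal angles. Off the discrete set $Z=\{\tau=d\tau=0\}$ the map $f$ is real analytic, and along $\Gamma\setminus Z$ it is an immersion.
\end{theorem}

\begin{proof}
\emph{Step 1: the blow-up.} Write $z=re^{i\vartheta}$. Let $d$ and $d'$ be the vanishing orders of $\tau$ and $X$ at $p$. Since $\det X=\tau^2$, we have $\mu:=d-d'\ge0$. After an isometry the entry $X_{11}$ has order $d'$. Thus
\[
\tau=r^d\bigl(g(\vartheta)+O(r)\bigr),\qquad X_{11}=r^{d'}\bigl(g_1(\vartheta)+O(r)\bigr)
\]
with nonzero real trigonometric polynomials $g$ and $g_1$. On a sector where $gg_1\neq0$,
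\[
x=\frac{\tau}{X_{11}}=r^\mu\frac g{g_1}+O(r^{\mu+1}),\qquad
y=\frac{X_{21}}{X_{11}}=\sum_{\nu\ge0}r^\nu y_\nu(\vartheta),
\]
and the $y_\nu$ are rational functions of $e^{i\vartheta}$. By~\eqref{eq:tau},
\[
\varepsilon=\frac{U(\vartheta)}{4r^2}+O(r^{-1}),\qquad U=-(\log |g|)''.
\]
So~\eqref{eq:metric} gives $|dy|=O(r^{\mu-1})$ on the sector. If $\mu>0$, it follows that $y_0$ is constant and that $y_1=\dots=y_{\mu-1}=0$. In this case we make $y_0=0$ by a horizontal translation, which does not change $X_{11}$.

Dilations of $(x,y)$ are isometries. As $s\to0$, the maps $s^{-\mu}(x,y)(sz)$ converge smoothly on compact subsets of the sector to
\[
\hat f=r^\mu\,(g/g_1,\ y_\mu).
\]
The limit solves the first equation in~\eqref{eq:pde}. Since $Q$ is bounded, its pullback metric is
\begin{equation}\label{eq:limit}
\frac{U}{1-H^2}\,\frac{|dz|^2}{r^2}.
\end{equation}
In particular $\hat f$ is weakly conformal.

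\emph{Step 2: $U\not\equiv0$ and $\mu\ge1$.} The function $U$ depends only on $\tau$, so for the first claim we may apply step 1 to $f^\circ$. If $U\equiv0$, then $g=ce^{a\vartheta}$ with real $a$, and so $g$ is constant. Also $\hat f$ is constant, so $\mu=0$ and $g_1$, $y_0$ are constant. Hence $f^\circ$ is a Lipschitz harmonic map from a punctured disk to a compact part of $\Hyp$. It is weakly harmonic on the disk and therefore real analytic at $p$. Then $f^\circ$ is holomorphic in $(z,w)$ near $p$, contrary to proposition~\ref{prop:tau}(2).

We return to arbitrary evaluation points. If $\mu=0$, then $\hat f$ depends on $\vartheta$ alone. Being weakly conformal, it is constant, and $U\equiv0$. So $\mu\ge1$.

\emph{Step 3: the limit is planar.} Where $U\ne0$, the map $\hat f$ is a conformal immersion, and~\eqref{eq:pde} says that it has constant mean curvature $\pm H$. Its Hopf differential is holomorphic and invariant under scaling, hence a constant multiple of $dz^2/z^2$. The Gauss equation for~\eqref{eq:limit} is therefore
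\[
(\log U)''=2U+C/U,
\]
with a constant $C\ge0$ which vanishes only if $\hat f$ is totally umbilic.

For a nonzero rational function $R$ of $\zeta=e^{i\vartheta}$, the rational function $(\log R)''=-(\zeta\partial_\zeta)^2\log R$ vanishes at $\zeta=0$. Applying this first to $g$ and then to $U$, we see that both $U$ and $(\log U)''$ vanish at $\zeta=0$. Hence $C=0$.

So the image of $\hat f$ lies in a Euclidean sphere or plane. As it is a cone, it lies in a plane through the origin. The cosine of the angle between this plane and $\{x=0\}$ is $H$. A conformal map from a sector to a plane which is homogeneous of degree $\mu$ is a similarity composed with $z^\mu$. After rotating $z$ and applying an isometry which fixes $0$ and $\infty$,
\[
\hat f=\bigl(\sqrt{1-H^2}\,\im z^\mu,\ \re z^\mu+iH\im z^\mu\bigr).
\]
By rationality this identity holds for all $\vartheta$.

\emph{Step 4: uniformity in the angle.} Now~\eqref{eq:limit} gives $U=\mu^2/\sin^2\mu\vartheta$. Thus $g=ce^{a\vartheta}\sin\mu\vartheta$, and again $a=0$. Since $g/g_1=\sqrt{1-H^2}\sin\mu\vartheta$, the function $g_1$ is a nonzero constant, and $d'=2n$ is even. Consequently $x$ and $y$ are real analytic in $(r,\vartheta)$ for all $\vartheta$, and~\eqref{eq:normal} follows.

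The zeros of $g$ are simple. The implicit function theorem applied to $\tau/r^d$ gives the description of $\Gamma$ and shows that $Z$ is discrete. If $p\notin Z$, then $2n+\mu=1$. So $X_{11}(p)\ne0$ and $\mu=1$, which proves the last statement.
\end{proof}

\section{The small cells}
\label{sec:cells}

In this section the potential is conformal, of the form~\eqref{eq:conformal} with $b\not\equiv0$, and the real form is any of the three. We work near a point $p$ with coordinate $z=0$, and put $m=\ord_0b$ and $\bar b(w)=\ol{b(\bar w)}$.

\subsection{Two tau functions}
For a loop $G=G_-G_+$ put
\[
v[G]=\bigl(G_-(\infty)G_+(0)\bigr)_{11}.
\]
This does not depend on the choice of the factors. The function $v=v[G(z,w)]$ is meromorphic, and it is real on the diagonal. Write $DP=PP_{zw}-P_zP_w$.

\begin{lemma}\label{lem:hirota}
The function $v$ does not vanish identically on a line $w=\mathrm{const}$ or $z=\mathrm{const}$. We have $\varepsilon=-\delta jv^2$. The functions $\tau_0=\tau$ and $\tau_1=v\tau$ are holomorphic and satisfy
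\begin{equation}\label{eq:hirota}
D\tau_0=\delta j\,\tau_1^2,\qquad D\tau_1=j\,b\bar b\,\tau_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $w$, and off $\Delta$ let $\psi$ be the section with $\psi_+(0)=(1,0)^t$. The first component of $\psi_-(\infty)$ is $v$. The function $\det(\psi,\psi_z)$ has no pole at $\lambda=0$, because $A\psi_+(0)=0$. If $v\equiv0$ on the line, it vanishes at $\lambda=\infty$. It is then zero, and $\xi$ is reducible. The other lines are excluded by symmetry.

Where $v\neq0,\infty$, write $G=N_-\diag(v,j/v)N_+$, with $N_-(\infty)$ lower and $N_+(0)$ upper unipotent. Put $\hat F=\Phi N_+^{-1}=\Psi^{-1}N_-\diag(v,j/v)$. Comparing the derivatives of these two expressions gives
\[
\hat F^{-1}\hat F_z=\begin{bmatrix}v_z/v&\lambda^{-1}\\ b&-v_z/v\end{bmatrix},\qquad
\hat F^{-1}\hat F_w=-j\begin{bmatrix}0&\bar b\,v^{-2}\\ \delta\lambda v^2&0\end{bmatrix}.
\]
Since $\hat F$ differs from $Y$ by a gauge independent of $\lambda$, we get $\varepsilon=-\delta jv^2$. The compatibility condition is the Gauss equation
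\begin{equation}\label{eq:gauss}
(\log v)_{zw}=-\delta j\,v^2+j\,b\bar b\,v^{-2}.
\end{equation}
Now~\eqref{eq:tau} gives the first equation in~\eqref{eq:hirota}. It shows that $\tau_1^2$, and hence $\tau_1$, is holomorphic. Adding~\eqref{eq:gauss} gives the second equation.
\end{proof}

\subsection{The type of a point}
Let $I_+$ be the group of loops of constant determinant which extend to the unit disk and are upper triangular at $0$. Let $I_-=I_+^\dagger$. By the Birkhoff decomposition~\cite[chapter 8]{PS}, each loop of constant determinant lies in exactly one double coset $I_-WI_+$, where $W$ is one of the loops
\[
\diag(\lambda^k,\lambda^{-k}),\qquad
W_k=\begin{bmatrix}0&\lambda^k\\-\lambda^{-k}&0\end{bmatrix},\qquad k\in\bbZ.
\]
The loop $G(0,0)$ is fixed by $\dagger$, so its double coset is that of $1$ or of some $W_k$. In the first case $\tau_0\tau_1\ne0$ at $p$. In the second case we say that $p$ has \emph{type $k$}. The set $\Gamma$ consists of the points of type $k\ne0$.

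The orders in the next lemma correspond to those found by Dorfmeister and Haak~\cite{DH} for meromorphic potentials of smooth surfaces in $\bbR^3$.

\begin{lemma}\label{lem:order}
At a point of type $k$, the order of $v(z,0)$ at $z=0$ is
\[
N=(k+1)(m+2)-1 .
\]
\end{lemma}

\begin{proof}
Write $G(0,0)=i_-W_ki_+$. For small $z$ factorize
\[
i_+\Phi(0)^{-1}\Phi(z)=\Theta(z)\,i_+(z),
\]
with $i_+(z)\in I_+$, $\Theta(z)\in I_-$ unipotent at $\infty$, and $\Theta(0)=1$. Then
\[
\Theta^{-1}\Theta_z=\begin{bmatrix}0&\lambda^{-1}a(z)\\ \tilde b(z)&0\end{bmatrix},
\qquad a(0)\neq0,\quad a\tilde b=b.
\]
The factors $i_-$ and $i_+(z)$ only multiply $v$ by a unit, so we may replace $v(z,0)$ by $v[W_k\Theta(z)]$.

The loop $\Theta$ is holomorphic for all $\lambda\neq0$. Let $E_s=\diag(s^{(m+1)/2},s^{-(m+1)/2})$ and
\[
\Theta_s(z,\lambda)=E_s\,\Theta(sz,s^{m+2}\lambda)\,E_s^{-1}.
\]
Its potential has the entries $\lambda^{-1}a(sz)$ and $s^{-m}\tilde b(sz)$, so $\Theta_s$ is holomorphic also at $s=0$. Moving the diagonal factors through $W_k$ gives
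\[
v[W_k\Theta(sz)]=s^{k(m+2)+m+1}\,v[W_k\Theta_s(z)].
\]
The potential of $\Theta_0$ is irreducible by lemma~\ref{lem:irr}. The arguments for lines $w=\mathrm{const}$ in proposition~\ref{prop:tau}(1) and lemma~\ref{lem:hirota} apply with the fixed loop $W_k$ in place of $\Psi(w)$. They show that $v[W_k\Theta_0(z)]$ is finite and nonzero for generic $z$. Fix such a $z$ and let $s\to0$.
\end{proof}

\subsection{Newton polygons}

\begin{proposition}\label{prop:newton}
Let $p$ have type $k$, and let $\mu=|N|$. Then $\delta^k=-j$. If $k$ is odd, the lowest homogeneous parts of $\tau_0$ and $\tau_1$ on the diagonal have the form
\[
|z|^{2n}\re(cz^\mu)\qquad\text{and}\qquad c'|z|^{2n'},
\]
respectively, with $cc'\ne0$. If $k$ is even, the same holds with $\tau_0$ and $\tau_1$ exchanged. If $k=-1$, then $n=0$.
\end{proposition}

\begin{proof}
For $t>0$ give $z$ the weight $1$ and $w$ the weight $t$. Let $d_i(t)$ be the least weight of a monomial of $\tau_i$, and let $P_i$ be the sum of the terms of this weight. The function $d_i$ is piecewise linear with finitely many corners. It has a corner at $t$ exactly when $P_i$ is not a monomial.

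Let $P=\sum_{\nu=1}^lc_\nu z^{r_\nu}w^{s_\nu}$ be a sum of nonzero terms of equal weight, with $r_1<\dots<r_l$. Then
\begin{equation}\label{eq:DP}
zw\,DP=\sum_{\nu<\nu'}c_\nu c_{\nu'}(r_\nu-r_{\nu'})(s_\nu-s_{\nu'})\,z^{r_\nu+r_{\nu'}}w^{s_\nu+s_{\nu'}} .
\end{equation}
For $l\ge2$ the terms belonging to $(1,2)$ and $(l-1,l)$ cannot cancel. So $DP\neq0$, and $DP$ is a monomial only if $l=2$.

Put $\varphi=d_0-d_1$. Comparing weights in~\eqref{eq:hirota} gives
\begin{equation}\label{eq:walls}
-\tfrac12(m+1)(1+t)\le\varphi(t)\le\tfrac12(1+t).
\end{equation}
Equality holds on the right exactly at the corners of $d_0$, and on the left exactly at the corners of $d_1$. In particular $d_0$ and $d_1$ have no common corner.

At a corner of $d_0$ the function $DP_0=\delta jP_1^2$ is therefore a monomial. So $P_0$ has two terms, and by~\eqref{eq:DP} the product of their monomials is a constant multiple of $zwP_1^2$. Likewise, at a corner of $d_1$ the polynomial $P_1$ has two terms, whose product is a constant multiple of $(zw)^{m+1}P_0^2$. Write $\varphi=\rho+\sigma t$ on each linear piece. We obtain the reflection law
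\[
\begin{aligned}
(\rho,\sigma)&\mapsto(1-\rho,\ 1-\sigma)&&\text{at a corner of }d_0,\\
(\rho,\sigma)&\mapsto(-m-1-\rho,\ -m-1-\sigma)&&\text{at a corner of }d_1 .
\end{aligned}
\]
Both reflections preserve $|\rho-\sigma|$, and both change the sign of $\rho+\sigma-1$ modulo $2(m+2)$.

Neither $\tau_0$ nor $\tau_1$ is divisible by $w$. So for large $t$ we have $(\rho,\sigma)=(-N,0)$ by lemma~\ref{lem:order}. Hence on every piece
\begin{equation}\label{eq:invariants}
|\rho-\sigma|=\mu,\qquad \rho+\sigma-1\equiv(k+1)(m+2)\pmod{2(m+2)} .
\end{equation}
Since the $\tau_i$ are real, $\varphi(t)=t\varphi(1/t)$. Thus $\rho$ and $\sigma$ are exchanged when $t$ passes through $1$. As $\mu\neq0$, the point $t=1$ is a corner.

There $\rho+\sigma=\varphi(1)$ equals $1$ for a corner of $d_0$, and $-m-1$ for a corner of $d_1$. By~\eqref{eq:invariants} the first case occurs for odd $k$ and the second for even $k$. By reality, the part with two terms is $|z|^{2n}\re(cz^{\mu'})$ and the monomial is $c'|z|^{2n'}$. Here $\mu'=|\rho-\sigma|=\mu$.

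By~\eqref{eq:DP}, $D$ of the part with two terms is negative on the diagonal. So~\eqref{eq:hirota} requires $\delta j=-1$ for odd $k$ and $j=-1$ for even $k$. This is the condition $\delta^k=-j$.

Finally let $k=-1$. Just to the right of $t=1$ the leading monomial of $\tau_0$ is $z^{n+1}w^n$, and $(\rho,\sigma)=(1,0)$. The constant $1$ does not meet either bound in~\eqref{eq:walls} for $t>1$. So there is no further corner. As $w$ does not divide $\tau_0$, we get $n=0$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:main}
Let $\Phi$ be any frame of a conformal potential whose Hopf differential is not identically zero. At a point of type $k$, where the Hopf differential has order $m$, put $\mu=|(k+1)(m+2)-1|$.
\begin{enumerate}
\item In $\Hyp$ all types are odd. The surface extends to a branched conformal immersion of the whole domain into $\Sthree$. It is a real analytic immersion except at the points of type $k\neq-1$. These are isolated, lie on $\Stwo$, and are branch points of the form~\eqref{eq:normal} with multiplicity $\mu\ge3$.
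\item In $\AdS$ the set $\Gamma$ consists, near a point of odd type, of $\mu$ analytic curves crossing at equal angles. A point of even type $k\ne0$ is isolated in $\Gamma$. Off a discrete subset of $\Gamma$ the surface extends real analytically to $\mathcal L$, and it crosses the ideal boundary transversally as a spacelike immersion.
\item In $\dS$ all types are even, and $\Gamma$ is discrete.
\end{enumerate}
In $\AdS$ and $\dS$ the induced metric degenerates, near a point of even type, along $\mu$ analytic curves crossing at equal angles. Every pair $(k,m)$ with $m\ge0$ and $\delta^k=-j$ occurs.
\end{theorem}

\begin{proof}
The parities come from proposition~\ref{prop:newton}. So do the descriptions of $\Gamma=\{\tau_0=0\}$ and of the set $\{\tau_1=0\}$ where the metric degenerates, by the implicit function theorem in polar coordinates.

In (1), the integer $\mu$ of theorem~\ref{thm:H3} is read off from the lowest part of $\tau_0$, so it agrees with the present one. For $k=-1$ we have $\mu=1$ and $n=0$, so $d\tau\ne0$ and $f$ is a real analytic immersion at $p$. For all other odd $k$ we have $\mu\ge3$.

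In (2), discard the isolated points of $\Delta$ at which $X=0$ or $d\tau=0$. At the remaining points of $\Gamma$ the map $[X:\tau]$ is real analytic and transversal to the ideal boundary. The metric induced by the lift $(X,\tau)$ is a positive multiple of $\tau^2\varepsilon\,|dz|^2$. On $\Gamma$ this equals $|\tau_z|^2|dz|^2$, which is positive.

For the last statement take
\[
\xi=\begin{bmatrix}0&\lambda^{-1}\\ z^m&0\end{bmatrix},\qquad
\Phi(0)=\frac1{\sqrt2}\begin{bmatrix}1&\lambda^k\\-\lambda^{-k}&1\end{bmatrix}.
\]
If $\delta^k=-j$, then $\Phi(0)^\dagger J\Phi(0)=JW_k$, so the origin has type $k$.
\end{proof}

\begin{remark}
In $\Hyp$ the branch multiplicities are thus exactly the numbers $2l(m+2)\pm1$ with $l\ge1$. For $H=0$ the extension is a Willmore surface off its branch points, by analytic continuation. In the two Lorentzian spaces we do not assert continuity at the exceptional points.
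\end{remark}

\section{$n$-noids and real sections}
\label{sec:applications}

\subsection{$n$-noids}
A frame satisfies the \emph{closing conditions} if each of its monodromies $M$ is unitary and $M(\lambda_0)=M(\lambda_1)=\pm1$.

\begin{theorem}\label{thm:noids}
Let $\Sigma$ be a compact Riemann surface with $n\ge1$ punctures. Consider a conformal potential on $\Sigma$ whose Hopf differential has a pole of order at least two at each puncture, and a frame which satisfies the closing conditions for $\Hyp$. Then $f$ is a branched conformal immersion of all of $\Sigma$ into $\Hyp\cup\Stwo\cup\Hyp$, with branch points only on $\Stwo$. It crosses $\Stwo$ in every neighborhood of every puncture.
\end{theorem}

\begin{proof}
By the closing conditions, $\Gamma$ and $f$ descend to $\Sigma$. So the first claim is theorem~\ref{thm:main}(1). The coordinate $x$ changes sign near each point of $\Gamma$, and it remains to show that $\Gamma$ accumulates at the punctures.

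Suppose that it does not at one of them. Use a cylindrical coordinate $s+i\vartheta$ there, with $s\to\infty$ at the puncture. In this coordinate $|b|\ge c>0$ for large $s$. The function $u=\log|v|$ is smooth and single valued, because $v^2|dz|^2$ is a constant multiple of the induced metric. By~\eqref{eq:gauss} and Jensen's inequality, its mean $\bar u(s)$ over $\vartheta$ satisfies
\[
\bar u''\ge4\bigl(e^{2\bar u}+c^2e^{-2\bar u}\bigr)\ge 8c
\]
on a half line. So $\bar u'$ becomes positive, and then $\bar u''\ge4e^{2\bar u}$ forces $\bar u$ to blow up at a finite value of $s$. This is a contradiction.
\end{proof}

\begin{remark}
Together with remark~\ref{rem:r}, the theorem applies to the trinoid potentials of~\cite{Kobayashi,BHS}, for every $|H|<1$ and every initial value for which the closing conditions hold. This proves the conjecture in~\cite[remark 4.7]{BHS}. It also shows that the frame meets the big cell automatically, which is the step identified there as missing from~\cite{Kobayashi}. The theorem does not decide whether a particular trinoid has branch points.
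\end{remark}

\subsection{Real sections}
Let $\Sigma$ be compact. By~\cite[section 1]{HH}, a stable negative real section of its Deligne--Hitchin moduli space is represented by the following data. There is a holomorphic family of flat $\SL$-connections $\nabla^\lambda=d+\omega(\lambda)$, $\lambda\in\bbC^\ast$, with $\omega=\lambda^{-1}A\,dz+O(1)$ at $\lambda=0$. There is also a holomorphic family of $\SL$-valued gauge transformations $g$ with
\begin{equation}\label{eq:real}
\nabla^\lambda.g(\lambda)=\ol{\nabla^{-1/\bar\lambda}},\qquad
g(\lambda)\,\ol{g(-1/\bar\lambda)}=-1 .
\end{equation}
We assume that $\det A\,dz^2$ has a zero of odd order, as a generic quadratic differential does.

\begin{theorem}\label{thm:sections}
For such a section there are a finite, possibly empty, union $\Gamma\subset\Sigma$ of closed immersed analytic curves and a continuous map $f$ from the universal cover to $\Sthree$ with the following properties.
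\begin{enumerate}
\item The map $f$ is equivariant under the monodromy of $\nabla^1$, and $f^{-1}(\Stwo)$ is the preimage of $\Gamma$.
\item On $\Sigma\setminus\Gamma$ a gauge which is holomorphic at $\lambda=0$ takes $\nabla^\lambda$ to the family of a solution of the self-duality equations. Its harmonic map is $f$.
\item At every point of $\Gamma$ the map $f$ has the form~\eqref{eq:normal} with $H=0$. Except over finitely many points it is real analytic, and along $\Gamma$ it is conformal and orthogonal to $\Stwo$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C=\bigl[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr]$ and $K=Cg^{-1}$, and take $\delta=-1$. Then~\eqref{eq:real} says that
\[
dK=K\omega+\omega^\dagger K,\qquad K^\dagger=K,\qquad\det K=1 .
\]
The $(0,1)$-parts of the $\nabla^\lambda$ define a holomorphic $\SL$-bundle on the product of the universal cover with the $\lambda$-plane. This product is a contractible Stein manifold, so the bundle is trivial by Grauert's theorem. Hence a gauge $B$, holomorphic in $\lambda\in\bbC$, takes $\nabla^\lambda$ to $d+\xi\,dz$ for a potential $\xi$. It is irreducible by lemma~\ref{lem:irr}.

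Let $\Phi$ be a frame. The equation for $K$ gives $B^\dagger KB=\Phi^\dagger J\Phi$, where $J$ is a loop independent of $z$, with $J^\dagger=J$ and $\det J=1$. The proof of proposition~\ref{prop:tau}(1) uses no other property of $J$. So $\Phi^\dagger J\Phi=G_-G_+$ at some point of the diagonal, and therefore $J=\pm L^\dagger L$ for a loop $L$ in $\SL$. Replacing $\Phi$ by $L\Phi$ and $g$ by $\pm g$, we may assume $J=1$.

Deck transformations multiply $\Phi$ on the left by unitary loops, which are the monodromies of $\nabla^\lambda$, and on the right by elements of $\Lambda_+$. So $\Gamma$ descends to $\Sigma$, and $f=f^\circ$ is equivariant. Off $\Gamma$ the Iwasawa factor satisfies $F^\dagger F=\pm1$. The form $F^{-1}dF$ is then skew under $\dagger$ and has at most a simple pole of type $(1,0)$ at $\lambda=0$. Its flatness is the self-duality equation. The remaining statements follow from theorem~\ref{thm:H3} and the compactness of $\Sigma$.
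\end{proof}

The conditions in (3) at the regular points of $\Gamma$ are those which define transgressive harmonic maps in~\cite{HSW}. If $\Gamma$ is empty, the section is a twistor line.

\end{document}
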